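\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cir}{\mathbb{T}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bimod}{\operatorname{Bimod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cp}{\textup{(C$^+$)}}
\newcommand{\Cm}{\textup{(C$^-$)}}

\begin{document}

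\title{Invariant densities of bimodal circle maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crovisier, Guarino and Palmisano considered $C^2$ bimodal circle maps of degree one whose periodic orbits are repelling and whose rotation interval has irrational endpoints. They showed that such a map has an absolutely continuous invariant probability measure exactly when two series, built from the closest returns of the critical points, converge. We give a short proof of this theorem and of its arithmetic consequences. A single covering lemma replaces the successive refinements of partitions in the original argument, and Graczyk's scaling estimates are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Whether a smooth one-dimensional map has an absolutely continuous invariant probability measure (an \emph{acip}) depends on the recurrence of its critical points. Since the work of Jakobson \cite{Ja} many sufficient conditions have been found, mostly in terms of derivatives along the critical orbits (see \cite{BRSS} and \cite[Chapter V]{MS}). Conditions that are also necessary are much rarer. Crovisier, Guarino and Palmisano \cite{CGP} found one for bimodal circle maps whose critical orbits are ordered like irrational rotations. The purpose of this paper is to give a simpler proof of their result.

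\subsection{Our setting}
Let $\pi:\R\to\cir=\R/\Z$ be the projection and $\lambda$ the Lebesgue measure. We consider a map $f:\cir\to\cir$ with a continuous lift $F$ such that $F(x+1)=F(x)+1$, and we write $[\rho^-,\rho^+]$ for the rotation interval of $F$.

\begin{definition}[\cite{CGP}]
The map $f$ belongs to $\Bimod$ if the following hold.
\begin{description}
\item[(A1)] $F$ is $C^2$, and there are points $c^+<c^-<c^++1$ such that $DF<0$ on $(c^+,c^-)$ and $DF>0$ on $(c^-,c^++1)$. Near $c^\pm$ one has $F=F(c^\pm)\mp|\zeta^\pm|^{\ell^\pm}$, where $\ell^\pm>1$ and $\zeta^\pm$ is a $C^2$ diffeomorphism vanishing at $c^\pm$.
\item[(A2)] Both $\rho^-$ and $\rho^+$ are irrational.
\item[(A3)] If $f^n(x)=x$ with $n\ge1$, then $|Df^n(x)|>1$.
\end{description}
\end{definition}

Points, and intervals of length less than one, are identified with their projections to $\cir$. In particular $\II=[c^+,c^-]$ is the arc on which $f$ decreases.

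\subsection{Basic definitions}
An invariant probability $\mu$ is a \emph{global physical measure} if $\frac1n\sum_{j<n}\delta_{f^j(x)}$ converges weakly to $\mu$ for $\lambda$-almost every $x$. An ergodic $\mu$ is \emph{hyperbolic} if $\int\log|Df|\,d\mu>0$. A number $\rho$ is \emph{Diophantine with exponent $\beta$} if $q^{1+\beta}|q\rho-p|$ is bounded away from zero over all integers $p$ and $q\geq1$.

\subsection{Statements of the main results}
Let $p_k^\pm/q_k^\pm$ be the convergents of $\rho^\pm$, those of even index being smaller than $\rho^\pm$. The two conditions of \cite{CGP} are
\begin{align}
\sum_{k\ge0}q^-_{2k+1}\dist\big(f^{q^-_{2k}}(c^-),c^-\big)&<\infty,\tag{C$^-$}\\
\sum_{k\ge1}q^+_{2k}\dist\big(f^{q^+_{2k-1}}(c^+),c^+\big)&<\infty.\tag{C$^+$}
\end{align}

\begin{maintheorem}[Crovisier--Guarino--Palmisano]\label{thmA}
A map $f\in\Bimod$ has an acip if and only if \Cm{} and \Cp{} hold. In that case the acip is unique, ergodic and equivalent to $\lambda$. It is a global physical measure, it is hyperbolic, and its entropy is positive.
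\end{maintheorem}

The estimates in our proof also give the second result of \cite{CGP}, in the following explicit form.

\begin{maintheorem}\label{thmB}
Let $f\in\Bimod$. If $\rho^-$ and $\rho^+$ are Diophantine with an exponent $\beta>0$ such that $(1+\beta)^2<1+1/\max(\ell^-,\ell^+)$, then $f$ has an acip.

If one of the sequences $(\log q^+_{2k})/q^+_{2k-1}$ and $(\log q^-_{2k+1})/q^-_{2k}$ is unbounded (a Liouville condition), then $f$ has no acip.
\end{maintheorem}

As in \cite{CGP}, we induce on $\II$. The main difficulty is then to decide when the first entry time $N$ to $\II$ is integrable. In \cite{CGP} this is done with auxiliary periodic orbits, three further induced maps, three successive refinement procedures for partitions, and Graczyk's estimates \cite{Gr} for maps with a flat interval.

We look instead at the two maximal arcs $W_n^\pm$ adjacent to $c^\pm$ on which $N\ge n$, and prove that
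\[
\int N\,d\lambda<\infty\iff\sum_n\big(|W_n^+|+|W_n^-|\big)<\infty\iff\text{\Cm{} and \Cp{} hold}.
\]
The first equivalence rests on Lemma~\ref{cover}. It assigns each passage of an orbit near $\II$ to a branch of the first entry map, and the domains of these branches have total length at most one. The second equivalence comes from bounded distortion of the same branches, applied to the critical value.

\begin{remark}
From \cite{CGP} we keep the choice of $\II$, the extension of the branches (Lemma~\ref{extension}), the comparison of $f^{q^+_{2k+1}}$ with a power map, and the final passage from the return map to $f$. Lemma~\ref{riccati} is a differential form of an argument of Denjoy--Schwartz type that is also used there. Proposition~\ref{distortion} takes the place of their version of Ma\~n\'e's theorem for induced maps.

Criteria in terms of the monotonicity intervals adjacent to the critical point go back to Bruin's work on long-branched unimodal maps \cite{Br}. Olivares-Vinales \cite{OV} uses such a criterion for Sturmian unimodal maps with negative Schwarzian derivative, and obtains a non-existence result parallel to the second half of Theorem~\ref{thmB}. Following the endpoints of monotonicity intervals, as in Lemma~\ref{cover}, is the idea behind Hofbauer's tower \cite{Ho}. Comparing masses by bounded distortion away from the postcritical set is in the spirit of Martens \cite{Mar}. The super-exponential decay that we recover in Section~\ref{proofB} is due, in a sharper form, to Graczyk \cite{Gr}.

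No result of these papers is assumed. Besides standard facts on rotation numbers and ergodic theory, we use the four classical theorems of Section~\ref{classical}. Three of them are also used in \cite{CGP}; the fourth is the absence of wandering intervals.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{prelim} collects the background. Section~\ref{dist} bounds the distortion of inverse branches. Section~\ref{entry} relates the entry time to the arcs $W_n^\pm$, and Section~\ref{summ} relates these arcs to \Cm{} and \Cp. Both theorems are deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
We fix $f\in\Bimod$. Let $P$ be the closure of the union of the forward orbits of $c^+$ and $c^-$. Put
\[
N(x)=\inf\{n\ge0:f^n(x)\in\II\},\qquad X_n=\{x\in\cir:N(x)\ge n\}.
\]
For $n\geq 1$ the set $X_n$ is a finite union of open arcs, on each of which $f,\dots,f^n$ are increasing. The left and right endpoints of such an arc first enter $\II$ before time $n$, at $c^-$ and at $c^+$ respectively.

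We write $u\lesssim v$ if $u\le Cv$ for a constant $C$ depending only on $f$, and $u\asymp v$ if $u\lesssim v\lesssim u$.

Conjugation by $x\mapsto-x$ preserves $\Bimod$ and exchanges the roles of the critical points. It also exchanges \Cm{} and \Cp, because the convergents of $-\rho$ are, up to the first terms, the negatives of those of $\rho$. So it suffices to prove statements about $c^\pm$ for $c^+$.

\subsection{Classical results}\label{classical}
The first three theorems are stated for our map $f$. They rely only on (A1) and (A3).

\begin{theorem}[Koebe principle; {\cite[Section IV.3]{MS}, \cite[Proposition 1]{GSS}}]\label{koebe}
There is $\delta_0>0$ with the following property. If $f^n$ is a diffeomorphism on an open arc $\hat J$, and $J\subset\hat J$ is a compact arc, then for $x,y\in J$
\[
\frac{Df^n(x)}{Df^n(y)}\le\Big(1+\frac{|f^n(J)|}{\dist(f^n(J),\partial f^n(\hat J))}\Big)^2\exp\Big(\delta_0\sum_{i=0}^{n-1}|f^i(J)|\Big).
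\]
\end{theorem}

\begin{theorem}[Ma\~n\'e; {\cite{Man}, \cite[Theorems III.5.1 and III.2.6]{MS}}]\label{mane}
For each neighbourhood $V$ of $\{c^+,c^-\}$ there are $C>0$ and $\kappa\in(0,1)$ such that $|Df^n(x)|^{-1}\le C\kappa^n$ whenever $x,\dots,f^{n-1}(x)\notin V$. Moreover, $\lambda$-almost every orbit meets $V$.
\end{theorem}

\begin{theorem}[No wandering intervals; {\cite{MMS}, \cite[Lemma II.3.1 and Chapter IV]{MS}}]\label{wander}
There is no non-trivial arc on which all iterates of $f$ are monotone. Hence the maximal length of an arc on which $f^n$ is monotone tends to $0$.
\end{theorem}

\begin{theorem}[Folklore theorem; {\cite[Theorem V.2.2]{MS}}]\label{folklore}
Let $T$ be defined on countably many disjoint intervals of full total measure in $\II$, and map each of them onto $\II$ by a $C^2$ diffeomorphism. Assume that, for some $K>0$ and $\kappa\in(0,1)$, the inverse branches $\Psi$ of every iterate $T^k$ satisfy $|D\Psi|\le K\kappa^k$ and $\big|D\log|D\Psi|\big|\le K$. Then $T$ has an ergodic invariant probability whose density is bounded away from $0$ and $\infty$.
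\end{theorem}

\subsection{Upper maps}
Define $d^+\in(c^-,c^++1)$ and $d^-\in(c^--1,c^+)$ by $F(d^\pm)=F(c^\pm)$. We abbreviate $c=c^+$, $\rho=\rho^+$, $\ell=\ell^+$ and $p_k/q_k=p_k^+/q_k^+$.

The \emph{upper map} $f_+$ equals $f(c)$ on $U=[c,d^+]\supset\II$, and equals $f$ elsewhere. It is monotone and has rotation number $\rho$ (see \cite{Bo,Mi}). By Poincar\'e's theorem there is a continuous monotone map $h:\cir\to\cir$ of degree one with $h\circ f_+=h+\rho$ and $h(c)=0$. Since $f_+$ is constant on $U$, we have $h(U)=\{0\}$. Therefore
\begin{equation}\label{avoid}
h(x)\ne-i\rho\ \text{ for }0\le i<n\quad\Longrightarrow\quad x\in X_n\ \text{ and }\ f^n(x)=f_+^n(x).
\end{equation}
As $f_+$ is onto, there is a full $f_+$-orbit $(c_n)_{n\in\Z}$ with $c_0=c$. We have $h(c_n)=n\rho$, so $c_n\notin U$ for $n\neq0$, and $(c_n)$ is also an orbit of $f$. Together with the symmetric statement, this gives
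\begin{equation}\label{onesided}
f^n(c^+)\notin[c^+,d^+]\quad\text{and}\quad f^n(c^-)\notin[d^-,c^-]\qquad\text{for all }n\ge1.
\end{equation}

\begin{lemma}\label{upper}
\begin{enumerate}
\item The point $c$ is the left endpoint of the arc $h^{-1}(0)$. Thus $x$ tends to $c$ from the left when $h(x)$ tends to $0$ from the left.
\item Every orbit in $P$ accumulates on a critical point.
\item The sets $f^n(\II)$, $n\ge1$, cover $\cir$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $f_+$-iterates of an arc in $h^{-1}(0)\setminus U$ never meet $U$, so all iterates of $f$ are monotone on it. By Theorem~\ref{wander} the arc is trivial.

(ii) On the closure of $\{c_n:n\geq 0\}$ we have $f=f_+$. So this follows from (i) and the minimality of the rotation.

(iii) By (i) there is $r\ge1$ with $c_r\in[d^-,c)$, and then $f([c_r,c])\subset f(\II)$. The lifts of $f$ and $f_+$ agree along the orbits of $c_r$ and $c$. Hence, for $n\geq 1$,
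\[
f^n(\II)\supset f_+^n([c_r,c])\supset h^{-1}\big(n\rho+(r\rho,0)\big).
\]
The open arcs $n\rho+(r\rho,0)$ cover the circle.
\end{proof}

\subsection{Continued fractions}\label{cf}
We use the following standard facts (see \cite[Chapter V]{He}). If $a_k$ are the partial quotients of $\rho$, then $q_{k+1}=a_{k+1}q_k+q_{k-1}$. The number $\theta_k=q_k\rho-p_k$ has sign $(-1)^k$, and $|\theta_{k+1}|<|\theta_k|<1/q_{k+1}$. For $0<i<q_{k+1}$ the distance from $i\rho$ to $\Z$ is at least $|\theta_k|$.

We call \emph{left times} the integers
\[
q_{2k-1}+jq_{2k},\qquad k\ge1,\quad 0\le j\le a_{2k+1}.
\]
They are closest returns to $0$ from the left: if $n$ is a left time, the arc $[n\rho,0]$ contains no $i\rho$ with $0<i<n$, and these arcs shrink to $0$ as $n$ increases.

\section{Distortion properties of the inverse branches}\label{dist}

\subsection{Branches}
A \emph{branch of order $n\ge0$} over an interval $Y\subset\R$ is a $C^2$ map $\phi:Y\to\cir$ such that $f^n\circ\phi=\pi$. We put
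\[
\phi_j=f^{n-j}\circ\phi\quad(0\le j\le n),\qquad S_\phi=\sum_{j=1}^n|D\phi_j|.
\]
For $j\ge1$ the connected set $\phi_j(Y)$ contains no critical point, so it lies in $\II$ or is disjoint from $\II$. Hence $\phi(Y)$ lies in $X_n$ or is disjoint from $X_n$. Also, two branches of the same order that agree at one point are equal.

\begin{definition}
A compact arc $Y$ is \emph{admissible} if its endpoints never return to $Y$, and if $Y$ lies in the interior of a compact interval $\hat Y\subset\R$ such that, whenever $f^n(x)\in Y$, some branch of order $n$ over $\hat Y$ sends $f^n(x)$ to $x$.
\end{definition}

\begin{lemma}\label{extension}
The arc $\II$ is admissible, with $\hat\II=[d^-,d^+]\subset\R$.
\end{lemma}

\begin{proof}
The endpoints do not return, by \eqref{onesided}. We construct the branches by induction on the order, starting from $\pi$. Let $y_0=f^{n+1}(x)\in\II$, and let $\phi$ be a branch of order $n$ over $\hat\II$ with $\phi(y_0)=f(x)$. Lift $x$ and $\phi$ to $\R$ so that $\phi(y_0)=F(x)$. By \eqref{onesided}, $x$ is not critical. So it lies in an open interval that $F$ maps diffeomorphically onto an interval $(v^-,v^+)$ with $\pi(v^\pm)=f(c^\pm)$. It suffices to show that $v^\pm\notin\phi(\hat\II)$.

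If $\phi$ is decreasing, some $\phi_j(\hat\II)$ lies in $\II$, and then $\phi(\hat\II)$ contains no critical value, by \eqref{onesided}. If $\phi$ is increasing and $\phi(y)=v^+$, then $y_0<y\le d^+$ and $\pi(y)=f^{n+1}(c^+)$, which contradicts \eqref{onesided}. The case of $v^-$ is symmetric.
\end{proof}

\subsection{Bounded distortion}

\begin{lemma}\label{riccati}
Let $Y$ be a non-trivial compact arc in the interior of an interval $\hat Y$, and let $M>0$. There are $K>0$ and an open arc $A$, with $Y\subset A\subset\hat Y$, such that every branch $\phi$ over $\hat Y$ with $\int_YS_\phi\le M$ satisfies
\[
S_\phi\le K\quad\text{and}\quad\big|D\log|D\phi|\big|\le K\qquad\text{on }A.
\]
\end{lemma}

\begin{proof}
We may assume that the order is positive. Take $\tau\in(0,1/2)$ such that $\hat Y$ contains the $2\tau$-neighbourhood of $Y$, and let $y$ be within $\tau$ of $Y$. Apply Theorem~\ref{koebe} to $\phi_j([y,y+t])\subset\phi_j((y-\tau,y+\tau))$ and let $t\to0$. This gives
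\[
\big|D\log|D\phi_j|(y)\big|\le2/\tau+\delta_0S_\phi(y)\qquad\text{for all }j.
\]
Since $S_\phi$ is the sum of the $|D\phi_j|$, it follows that $|D\log S_\phi|\le2/\tau+\delta_0S_\phi$. Integrating, we see that $\log S_\phi$ oscillates by at most $2/\tau+\delta_0M$ on $Y$. As $\min_YS_\phi\le M/|Y|$, we get a uniform bound $S_\phi\le K_1$ on $Y$. The same differential inequality keeps $S_\phi\le2K_1$ on a neighbourhood of $Y$ that does not depend on $\phi$. The displayed estimate completes the proof.
\end{proof}

\begin{proposition}\label{distortion}
Let $Y$ be a non-trivial admissible arc. There are $K>0$, $\kappa\in(0,1)$ and an open arc $A$, with $Y\subset A\subset\hat Y$, such that:
\begin{enumerate}
\item the inverse branches $\Psi$ of the $k$-th iterate of the first return map to $Y$ satisfy $|D\Psi|\le K\kappa^k$ on $Y$;
\item every branch $\phi$ over $\hat Y$ satisfies $\big|D\log|D\phi|\big|\le K$ on $A$.
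\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ be a branch of order $n\ge1$ over $\hat Y$. The arc $\phi(Y)$ contains no endpoint of $Y$, so it lies in $Y$ or is disjoint from $Y$. Call $\phi$ \emph{primitive} if $\phi_j(Y)\cap Y=\emptyset$ for $0<j<n$. In that case $\phi_1(Y),\dots,\phi_n(Y)$ are pairwise disjoint, so Lemma~\ref{riccati} applies with $M=1$. Let $K_0$ be the resulting constant.

A \emph{letter} is a primitive branch $\psi$ with $\psi(Y)\subset Y$, viewed as a map $Y\to Y$. The letters are the inverse branches of the first return map, and their images are disjoint. A \emph{word} of length $k$ is a composition $\Psi=\psi^1\circ\dots\circ\psi^k$ of letters.

(i) Suppose first that the last letter $\psi^k$ occurs only once in $\Psi$. Then no tail $\psi^i\circ\dots\circ\psi^k$ is an initial segment of another tail, so the images of the tails are disjoint. By the chain rule, $\log|D\Psi|$ oscillates by at most $2K_0$ on $Y$. Thus
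\begin{equation}\label{once}
|D\Psi|\le e^{2K_0}\,|\Psi(Y)|/|Y|.
\end{equation}
By Theorem~\ref{wander}, the right-hand side exceeds $1/2$ for only finitely many words. Call the letters occurring in these words \emph{large}, and the others \emph{small}. There are finitely many large letters, so the corresponding pieces of orbit stay away from the critical points. By Theorem~\ref{mane}, a word of length $k$ in large letters has derivative at most $C\kappa_0^k$ in absolute value, with $\kappa_0<1$.

Now cut an arbitrary word after each small letter. A block of length $k$ that ends with a small letter satisfies \eqref{once}. Its derivative is therefore at most $\min(1/2,\,CK_0\kappa_0^{k-1})$, which is at most $\kappa^k$ for a suitable $\kappa\in[\kappa_0,1)$ independent of $k$. There is at most one other block, and it consists of large letters. This proves (i).

(ii) On $Y$, every branch $\phi$ of positive order has the form $\chi\circ\Psi$, where $\chi$ is primitive and $\Psi$ is a word, possibly empty. By (i) and the chain rule, $S_\phi\le K_0\sum_{k\ge0}K\kappa^k$ on $Y$. Apply Lemma~\ref{riccati} again and enlarge $K$.
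\end{proof}

\section{The first entry time}\label{entry}

From now on $A$ is the neighbourhood of $\II$ given by Proposition~\ref{distortion}. Let $\cE_n$ be the set of branches of order $n$ over $\hat\II$ with image in $X_n$. We call the elements of $\cE=\bigcup_{n\geq 0}\cE_n$ \emph{entry branches}. They are increasing, and by Lemma~\ref{extension} the arcs $\phi(\II)$, $\phi\in\cE$, form a partition of $\{N<\infty\}$. So Proposition~\ref{distortion} gives
\begin{equation}\label{total}
D\phi\asymp|\phi(\II)|\ \text{ on }A,\qquad\quad\sum_{\phi\in\cE}\lambda(\phi(E))\lesssim\lambda(E)\ \text{ for Borel sets }E\subset A.
\end{equation}

For $n\ge1$, let $W_n^+$ be the component of $X_n$ with right endpoint $c^+$, and $W_n^-$ the one with left endpoint $c^-$. They exist by \eqref{onesided}, they decrease with $n$, and their lengths tend to $0$ by Theorem~\ref{wander}.

\subsection{The covering lemma}
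Let $m$ be large enough that $W_m^\pm\subset A$. By \eqref{onesided} we can choose an open arc $V$ such that
\[
\II\subset V\subset W_m^+\cup\II\cup W_m^-\qquad\text{and}\qquad f^j(c^\pm)\notin V\ \text{ for }0<j<m.
\]

\begin{lemma}\label{cover}
For every $n\ge0$,
\[
X_n\cap f^{-n}(V)\ \subset\ \bigcup_{\phi\in\cE_n}\phi(V)\ \cup\ \bigcup_{j=m}^n\ \bigcup_{\phi\in\cE_{n-j}}\phi(W_j^+\cup W_j^-).
\]
\end{lemma}

\begin{proof}
Let $x\in X_n\cap f^{-n}(V)$. If $f^n(x)\in\II$, then $x$ lies in the first union. Otherwise $x\in X_{n+1}$, and by symmetry we may assume that $f^n(x)$ is to the left of $\II$ in $V$.

Let $z$ be the right endpoint of the component of $X_{n+1}$ containing $x$. Put $k=N(z)\le n$ and $j=n-k$. Then $f^k(z)=c^+$, so $z=\phi(c^+)$ for some $\phi\in\cE_k$. The arc $f^n([x,z))$ starts at $f^n(x)$, goes to the right and misses $\II$. So its endpoint $f^j(c^+)$ lies in $[f^n(x),c^+]\subset V$, which forces $j=0$ or $j\ge m$.

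If $j=0$, then $f^k([x,z))\subset V$. If $j\ge m$, then $f^k([x,z))$ is an arc in $X_j$ ending at $c^+$, so it lies in $W_j^+$. In both cases it lies in $A$. Hence $\phi$ inverts $f^k$ on $[x,z]$, and $x=\phi(f^k(x))$.
\end{proof}

\begin{corollary}\label{ae}
$N$ is finite almost everywhere.
\end{corollary}

\begin{proof}
By Theorem~\ref{mane}, almost every $x$ enters $V$. If it first does so at time $n$, then $x\in X_n\cap f^{-n}(V)$, so $x\in\phi(W_m^+\cup\II\cup W_m^-)$ for some $\phi\in\cE$. By \eqref{total} we get $\lambda\{N=\infty\}\lesssim|W_m^+|+|W_m^-|$. Now let $m\to\infty$.
\end{proof}

\subsection{Integrability}

\begin{proposition}\label{integrable}
If $\sum_n(|W_n^+|+|W_n^-|)<\infty$, then $\int N\,d\lambda<\infty$.
\end{proposition}

\begin{proof}
Fix $m$ and $V$ as above, and consider the measure
\[
\nu(E)=\sum_{n\ge0}\lambda\big(X_n\cap f^{-n}(E)\big).
\]
Its total mass is $\int(N+1)\,d\lambda$. By compactness, it suffices to show that every $y\in\cir$ has a neighbourhood of finite measure.

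Lemma~\ref{cover} and \eqref{total} give $\nu(V)\lesssim|V|+\sum_{j\ge m}(|W_j^+|+|W_j^-|)<\infty$. Since $X_n=X_{n+1}\cup\{N=n\}$, we also have $\nu(f^{-1}(E))\le\nu(E)+1$ for every $E$. So each open set $f^{-k}(V)$ has finite measure. This settles the points whose orbit meets $V$.

Suppose that the orbit of $y$ avoids $V$. Then $N(y)=\infty$, and $y\notin P$ by Lemma~\ref{upper}(ii). By Theorem~\ref{wander}, for large $n$ the closure $Y$ of the component of $X_n$ containing $y$ has a neighbourhood $\hat Y$ disjoint from $P$. All inverse branches are defined over $\hat Y$. The endpoints of $Y$ first enter $\II$ before time $n$ and at different points, whereas $N\ge n$ inside $Y$. So they do not return to $Y$ before entering $\II$, and afterwards their orbits lie in $P$. Thus $Y$ is admissible.

On $Y$ the density of $\nu$ is $\sum|D\phi|$, summed over all $i\geq 0$ and all branches $\phi$ of order $i$ with image in $X_i$. By Proposition~\ref{distortion}(ii), the terms of this sum have uniformly bounded distortion. So $\nu(Y)$ is finite as soon as some subset of $Y$ of positive length has finite measure. An endpoint of $Y$ lies in one of the open sets $f^{-k}(V)$, and $Y\cap f^{-k}(V)$ is such a subset.
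\end{proof}

\section{The summability conditions}\label{summ}

The aim of this section is to prove the following.

\begin{proposition}\label{series}
The series $\sum_n|W_n^+|$ converges if and only if \Cp{} holds. The series $\sum_n|W_n^-|$ converges if and only if \Cm{} holds.
\end{proposition}

By symmetry we treat only the first statement. Put $w_n=|W_n^+|$, $e_n=\dist(c_n,c)$ and $\varepsilon_k=e_{q_{2k-1}}$, so that \Cp{} reads $\sum_k q_{2k}\varepsilon_k<\infty$.

By Lemma~\ref{upper}(i), $h$ maps $[c_{q_{2k-1}},c)$ to $[\theta_{2k-1},0)$. By Section~\ref{cf}, the latter arc contains no $-i\rho$ with $0\le i<q_{2k}$, and its interior contains $-q_{2k}\rho=h(c_{-q_{2k}})$. So \eqref{avoid} gives, for large $k$,
\begin{equation}\label{sandwich}
[c_{q_{2k-1}},c)\subset W^+_{q_{2k}}\qquad\text{and}\qquad w_{q_{2k}+1}\le\varepsilon_k\le w_{q_{2k}}.
\end{equation}

\subsection{Geometrical estimates}
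Using Lemma~\ref{upper}(i), fix $b\ge1$ such that $c_{-b}$ lies in $A$, to the left of $c$.

\begin{lemma}\label{geometry}
There is $B>0$ with the following property. For every large left time $n$ there is $\xi_n>0$ such that $f^n$ maps $[c-\xi_n,c]$ increasingly onto $[c_{-b},c_n]$, and:
\begin{enumerate}
\item $w_{n+b+1}\le\xi_n\le w_n$;
\item $\xi_{n'}\le B\,e_n^{1/\ell}\,\xi_n$ for every left time $n'>n$;
\item $\xi_n^\ell\le B\,e_n^{\ell-1}$;
\item the map $\Phi_n(t)=c-f^n(c-t)$ satisfies $\Phi_n(t)\ge2t$ whenever $Be_n\le t\le\xi_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n$ is a left time, the arc $h([c_1,c_{1-n}])=[\rho,\rho-n\rho]$ contains no $-i\rho$ with $0\le i<n-1$. By \eqref{avoid}, the arc $[c_1,c_{1-n}]$ lies in $X_{n-1}$, and $f^{n-1}$ maps it increasingly onto $[c_n,c]$. For large $n$ we have $c_{-b}<c_n<c$ in $A$, and $e_n\to0$. So there is $\phi^{(n)}\in\cE_{n-1}$ with
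\[
\phi^{(n)}([c_n,c])=[c_1,c_{1-n}].
\]
Put $\sigma_n=|\phi^{(n)}(\II)|$. These arcs are disjoint, so $\sigma_n\to0$. By \eqref{total}, the point $\phi^{(n)}(c_{-b})$ tends to $c_1=f(c)$ from the left. Hence it equals $f(c-\xi_n)$ for a small $\xi_n>0$, and $f^n$ maps $[c-\xi_n,c]$ increasingly onto $[c_{-b},c_n]$.

By (A1) we have $c_1-f(c-t)\asymp t^\ell$. So \eqref{total} gives $\Phi_n(t)-e_n\asymp t^\ell/\sigma_n$ on $[0,\xi_n]$. Taking $t=\xi_n$, we obtain
\begin{equation}\label{power}
\sigma_n\asymp\xi_n^\ell\qquad\text{and}\qquad\Phi_n(t)-e_n\asymp(t/\xi_n)^\ell\quad\text{for }0\le t\le\xi_n.
\end{equation}

(i) The arc $[c-\xi_n,c)$ lies in $X_n$, and $f^{n+b}(c-\xi_n)=c$.

(ii) The arc $\phi^{(n')}(\II)$ has left endpoint $c_{1-n'}\in(c_1,c_{1-n})$, and it does not contain $c_{1-n}\in\phi^{(n)}(\II)$. So it lies in $\phi^{(n)}([c_n,c])$, and $\sigma_{n'}\lesssim e_n\sigma_n$ by \eqref{total}. Now use \eqref{power}.

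(iii) We have $\Phi_n(0)=e_n>0$. If the increasing map $\Phi_n$ had a fixed point in $[0,\xi_n]$, the smallest one would have multiplier in $[0,1]$, contrary to (A3). Hence $\Phi_n(t)>t$ throughout. If $2e_n\le\xi_n$, this gives
\[
e_n<\Phi_n(2e_n)-e_n\lesssim(e_n/\xi_n)^\ell,
\]
which is the claim. If $2e_n>\xi_n$, the claim is obvious.

(iv) By \eqref{power} and (iii), $\Phi_n(t)\gtrsim t\,(t/e_n)^{\ell-1}$. It suffices to enlarge $B$.
\end{proof}

\subsection{Proof of Proposition \ref{series}}
Since $q_{2k}\ge2q_{2k-2}$, \eqref{sandwich} shows that for large $k$
\[
\sum_{q_{2k-2}<n\le q_{2k}}w_n\ \ge\ \tfrac12\,q_{2k}\varepsilon_k.
\]
So the convergence of $\sum w_n$ implies \Cp. For the converse we prove that, for large $k$,
\begin{equation}\label{block}
\sum_{q_{2k}<n\le q_{2k+2}}w_n\ \le\ 8\,q_{2k}\varepsilon_k+B\,q_{2k+2}\varepsilon_{k+1}.
\end{equation}
Write $r=q_{2k-1}$, $q=q_{2k}$, $a=a_{2k+1}$ and $s=q_{2k+1}=r+aq$. Take $k$ so large that $q>b$ and $B\varepsilon_k^{1/\ell}\le1/2$.

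\medskip\noindent\emph{Step 1. The range $q<n\le q+s$.}
By \eqref{sandwich}, $w_n\le\varepsilon_k$ for all $n>q$. In particular $\xi_{r+q}\le\varepsilon_k$, by Lemma~\ref{geometry}(i). Items (i) and (ii) of that lemma now give
\[
w_{(j+2)q}\le\xi_{r+jq}\le2^{1-j}\varepsilon_k\qquad\text{for }1\le j\le a.
\]
Since $s\le(a+1)q$, grouping the terms in blocks of length $q$ gives
\begin{equation}\label{step1}
\sum_{q<n\le q+s}w_n\le2q\varepsilon_k+q\sum_{j=1}^{a}2^{1-j}\varepsilon_k\le4q\varepsilon_k.
\end{equation}
The case $j=a$ also gives $s\,\xi_s\le(a+1)2^{1-a}q\varepsilon_k\le2q\varepsilon_k$.

\medskip\noindent\emph{Step 2. The range $q+s<n\le q_{2k+2}$.}
Put $t_j=w_{q+js}$ for $1\le j\le a_{2k+2}$. By Lemma~\ref{geometry}(i), $t_j\le\xi_s$. For $n\le q_{2k+2}$, the arc $f^s(W^+_{n+s})$ lies in $X_n$ and ends at $c_s$, while $[c_s,c)\subset X_n$ by \eqref{sandwich}. So $f^s(W^+_{n+s})\subset W_n^+$, and in particular $\Phi_s(t_{j+1})\le t_j$.

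Since $e_s=\varepsilon_{k+1}$, Lemma~\ref{geometry}(iv) yields $t_{j+1}\le\max(B\varepsilon_{k+1},t_j/2)$. Hence $t_j\le B\varepsilon_{k+1}+2^{1-j}\xi_s$, and
\[
\sum_{q+s<n\le q_{2k+2}}w_n\le s\sum_{j=1}^{a_{2k+2}-1}t_j\le Bq_{2k+2}\varepsilon_{k+1}+2s\,\xi_s\le Bq_{2k+2}\varepsilon_{k+1}+4q\varepsilon_k.
\]
Adding \eqref{step1} proves \eqref{block}.\qed

\section{Proof of Theorem \ref{thmA} and Theorem \ref{thmB}}\label{proofs}

We write $L=\max|Df|$.

\subsection{Proof of Theorem \ref{thmA}}
Let $R=1+N\circ f$ be the first return time to $\II$, and let $T=f^R$. Preimages of null sets under $f$ are null, so $R$ is finite almost everywhere by Corollary~\ref{ae}. By Lemma~\ref{extension} and Proposition~\ref{distortion}, Theorem~\ref{folklore} applies to $T$. Let $\mu^*$ be the resulting measure. Then
\[
\bar\mu=\sum_{n\ge0}f^n_*\big(\mu^*|_{\{R>n\}}\big)
\]
is $f$-invariant and absolutely continuous, with total mass $\int R\,d\mu^*$. This mass is finite exactly when $\int_\II R\,d\lambda$ is.

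\subsubsection{The mass is finite if and only if \Cm{} and \Cp{} hold}
By (A1), near each critical point there is a $C^2$ involution $\iota$ that exchanges its two sides and satisfies $f\circ\iota=f$. On the side contained in $\II$ we have $R=N\circ\iota$. So $R$ is integrable near $c^\pm$ if and only if $N$ is.

If \Cm{} and \Cp{} hold, then $N$ is integrable by Propositions~\ref{series} and~\ref{integrable}. So $R$ is integrable near $c^\pm$. It is also integrable on the rest of $\II$, where $|Df|$ is bounded below.

Conversely, if $R$ is integrable, then $\sum_{n\ge m}|W_n^\pm|\le\int_{W_m^\pm}N\,d\lambda<\infty$ for large $m$. Proposition~\ref{series} gives \Cm{} and \Cp.

\subsubsection{Existence and uniqueness}
If $\bar\mu$ is finite, its normalization is an acip. Conversely, let $\mu$ be any acip. By Corollary~\ref{ae}, $\mu$-almost every orbit meets $\II$. So $\mu|_\II$ is non-zero and $T$-invariant, and Kac's formula
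\[
\mu=\sum_{n\ge0}f^n_*\big(\mu|_{\II\cap\{R>n\}}\big)
\]
holds (see \cite[Section 1.5]{Aa}). Since $\mu|_\II\ll\mu^*$ and $\mu^*$ is ergodic, $\mu|_\II=\mu(\II)\mu^*$. Hence $\mu=\mu(\II)\bar\mu$. Thus $\bar\mu$ is finite and $\mu$ is its normalization.

\subsubsection{Properties of the acip}
An $f$-invariant set meets $\II$ in a $T$-invariant set, so $\mu$ is ergodic. If $\mu(E)=0$, then $\lambda(\II\cap f^{-n}(E))=0$ for all $n$. As $f^n$ is Lipschitz, $\lambda(E\cap f^n(\II))=0$, and Lemma~\ref{upper}(iii) gives $\lambda(E)=0$. So $\mu$ is equivalent to $\lambda$. By Birkhoff's theorem it is a global physical measure.

By Proposition~\ref{distortion}(i), $|DT^k|\ge K^{-1}\kappa^{-k}$ for all $k$. Since $\log|Df|$ is bounded above, Kac's formula and the chain rule give
\[
\int\log|Df|\,d\mu=\mu(\II)\int\log|DT|\,d\mu^*\ge\mu(\II)\log(1/\kappa)>0.
\]

Finally, consider the partition of $\II$ into the domains $J$ of $T$. We have $|J|\ge|\II|L^{-R(J)}$ and $R$ is integrable, so this partition has finite $\mu^*$-entropy. Its cylinders of depth $k$ have measure $\lesssim\kappa^k$, so $h_{\mu^*}(T)\ge\log(1/\kappa)$. By Abramov's formula \cite{Ab}, $h_\mu(f)=\mu(\II)\,h_{\mu^*}(T)>0$.\qed

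\subsection{Proof of Theorem \ref{thmB}}\label{proofB}
By Theorem~\ref{thmA} and symmetry, we only have to examine \Cp. For large $k$ put $z_k=\xi_{q_{2k-1}}$. By \eqref{sandwich} and Lemma~\ref{geometry}(i), we have $\varepsilon_k\le w_{q_{2k}}\le z_k$ and $z_k\to0$. Lemma~\ref{geometry}(ii) then gives $B^\ell z_{k+1}\le(B^\ell z_k)^{1+1/\ell}$. So there is $\eta>0$ such that
\[
\log\varepsilon_k\le-\eta\,(1+1/\ell)^k\qquad\text{for large }k.
\]
If $\rho$ is Diophantine with exponent $\beta$, the inequality $|\theta_n|<1/q_{n+1}$ gives $q_{n+1}=O(q_n^{1+\beta})$. Hence $\log q_{2k}=O((1+\beta)^{2k})$, and \Cp{} holds when $(1+\beta)^2<1+1/\ell$.

In the other direction, $f^n$ maps an arc of length $\xi_n$ onto $[c_{-b},c_n]$, so $\xi_n\gtrsim L^{-n}$. By Lemma~\ref{geometry}(iii), there is $C>0$ with $\varepsilon_k\ge\exp(-Cq_{2k-1})$ for large $k$. If $(\log q_{2k})/q_{2k-1}$ is unbounded, then so is $q_{2k}\varepsilon_k$, and \Cp{} fails.\qed

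\end{document}
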